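\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathsf{k}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\res}{Res}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\sub}[1]{\par\medskip\noindent{\it #1}\ }
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\title{Breakdown of soliton shielding\\ for the focusing nonlinear Schr\"odinger equation}
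\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider a random gas of $N$ solitons of the Focusing Nonlinear Schr\"odinger (FNLS) equation whose spectrum fills a planar domain, with uniform or Ginibre statistics. Soliton shielding means that on compact sets of the $(x,t)$ plane the gas converges to finitely many solitons. We study the double scaling limit in which $x$ and $t$ are of order $\log N$, a problem posed by Bertola, Grava and Orsatti. We prove that shielding holds up to an explicit front and fails throughout the region behind it. When the domain is a disk, we show that the solution at the front is a train of solitons whose positions and phases are given by Gaussian Hankel determinants. The position of the first one follows the Gumbel law. Behind the front the intensity has a deterministic weak limit, given by a Green energy problem. For analytic densities this formula holds on every scale from $\log N$ to $o(N)$, and it fails on the scale $N$.
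\end{abstract}

\head{Introduction.}
The solitons of an integrable wave equation survive their collisions, so a wave field can be built from a very large number of them. Such soliton gases go back to Zakharov \cite{Z}, and a rigorous construction as limits of $N$-soliton solutions was given in \cite{GGJM}. Their spectral theory was developed in \cite{ET} for the FNLS equation
\begin{equation}\label{FNLS}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0 .
\end{equation}

An $N$-soliton solution is specified by distinct points $z_1,\dots,z_N$ of the upper half plane $\C^+$ and by norming constants $c_1,\dots,c_N$. Put $\theta(z;x,t)=i(z^2t+zx)$ and $\hat c_j=c_j\e^{2\theta(z_j;x,t)}$. There is a unique matrix
\begin{equation}\label{Y}
Y(z)=\mathbb I+\sum_j\frac1{z-z_j}\begin{pmatrix}f_j&0\\ g_j&0\end{pmatrix}
+\sum_j\frac1{z-\ov z_j}\begin{pmatrix}0&-\ov g_j\\ 0&\ov f_j\end{pmatrix},
\qquad \res_{z=z_j}Y=\lim_{z\to z_j}Y\begin{pmatrix}0&0\\ \hat c_j&0\end{pmatrix},
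\end{equation}
and the solution is $\psi_N=-2i\sum_j\ov g_j$. For a single point $z$ we obtain the soliton
\begin{equation}\label{one}
\Psi(z,c;x,t)=\frac{-2i\,\ov{\hat c}}{1+|\hat c|^2/(2\im z)^2}.
\end{equation}

Bertola, Grava and Orsatti \cite{BGO} let the points fill uniformly a domain $\D$ of area $\mathcal A$, with
\begin{equation}\label{cj}
c_j=\frac{\mathcal A}{\pi N}\,\beta(z_j).
\end{equation}
They discovered that for suitable $\D$ and $\beta$ the limit $\psi_\infty$ consists of finitely many solitons, and of just one if $\D$ is a disk and $\beta$ is analytic. They named this effect {\it soliton shielding} and argued that it persists for uniform and for Ginibre random points. Existence of the limit for general domains was proved in \cite{BGO2}. A law of large numbers and a central limit theorem for independent points were proved in \cite{GGMN}, and breathers were treated in \cite{FGP}. These limits are taken with $(x,t)$ in a compact set. However $\psi_N$ has mass of order $N$, so shielding must end somewhere. The numerics of \cite{BGO}, for Fekete points, show further solitons at a distance of order $\log N$, and the corresponding double scaling limit is stated there as an open problem. Here we treat this problem for both random ensembles of \cite{BGO}.

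Let $\D$ be a bounded open set whose closure $K$ lies in $\C^+$ and has connected complement. We assume the cone condition: every point of $K$ lies in a closed triangle, congruent to a fixed one, with interior in $\D$. The density is $\beta=\ov q\,r$, where $q\ne0$ is a polynomial of degree $m$, and $r$ is analytic near $K$ with finitely many zeros in $K$. We consider two ensembles, each with its fluctuation exponent $\alpha$.
\begin{itemize}
\item[(U)] The $z_j$ are independent and uniform in $\D$. Here $\alpha=1/2$.
\item[(G)] $\D$ is the disk of center $\lambda$ and radius $\rho$, and $z_j=\lambda+\rho w_j$, where the $w_j$ have the Ginibre density proportional to $\prod_{j<k}|w_j-w_k|^2\e^{-N\sum|w_j|^2}$. Here $\alpha=1$.
\end{itemize}
We say that the gas is {\it shielded} if the measure $\nu_\infty=\pi^{-1}\beta\,\chi_\D\,\dd^2z$ acts on functions analytic near $K$ as a finite combination of values and derivatives at points of $K$. This holds for the disk with $q=(z-\lambda)^{n-1}$, and for the domains $|(z-d_0)^n-d_1|<\rho$ of \cite{BGO} with $q=(z-d_0)^{n-1}$. Put
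\[
V(z;x,t)=\re 2\theta=-2\im z\,(x+2t\re z),\qquad h(x,t)=\max_{z\in K}V(z;x,t).
\]
We shall see that shielding ends at the curve $h(x,t)=\alpha\log N$, which we call the {\it front}.

\begin{stat}{Theorem 1}
Let the gas be shielded, and fix $0\le a<\alpha$, $M>0$, $\eps>0$. With probability tending to one,
$|\psi_N-\psi_\infty|\le N^{a-\alpha+\eps}$ at all points with $h(x,t)\le a\log N$ and $|t|\le M\log N$.
\end{stat}

To describe the front itself, let $\D$ be the disk of center $\lambda$ and radius $\rho$, and let $q=1$. Write $b=\im\lambda$, $z_*=\lambda+i\rho$, $\eta=b+\rho$, and assume $r(\lambda)r(z_*)\neq0$. Let $\ell=\ell_N$ be the largest root of
\begin{equation}\label{ell}
A B^2\e^{2\eta\ell}=2\eta,\qquad\text{where}\quad
A^2=\frac{\rho^{5/2}|r(z_*)|^2\,(2\rho\ell)^{4\alpha-2}}{\sqrt{32\pi}\;\ell^{3/2}N^{2\alpha}},\quad B=\frac{\rho}{b+\eta}.
\end{equation}
Thus $4\eta\ell=\log N+\frac32\log\log N+O(1)$ in case (U), and $4\eta\ell=2\log N-\frac12\log\log N+O(1)$ in case (G).

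\begin{stat}{Theorem 2}
In this setting there are random variables $\xi_0^N,\xi_1^N,\dots$ which converge jointly in law to centered circular complex Gaussians with
$\E\,\xi_j\ov\xi_k=(2\pi)^{-1/2}\int_\R u^{j+k}\e^{-u^2/2}\dd u$, and which have the following property. Put $D_0=1$, $D_n=\det(\xi^N_{i+j})_{0\le i,j<n}$ and
\[
c_n^*=2\eta\,\e^{-2\eta\ell}\Big(-\frac{\rho}{16\eta^2\ell}\Big)^{n}\frac{D_{n+1}}{D_n}.
\]
Then for every integer $k\ge0$ and every $t_0>0$,
\[
\sup\Big|\psi_N(x,t)-\psi_\infty(x,t)-\sum_{n=0}^k\Psi(z_*,c_n^*;x,t)\Big|\longrightarrow0\quad\text{in probability},
\]
where the supremum is over $x\ge-\ell-\frac{2k+1}{4\eta}\log\ell$ and $|t|\le t_0$.
\end{stat}

The new solitons have amplitude $2\eta$, larger than that of $\psi_\infty$, and their spacing is asymptotic to $(2\eta)^{-1}\log\log N$. At $t=0$ the first peak $x_0$ satisfies $-4\eta(x_0+\ell)=-\log|\xi_0^N|^2$, which converges to the standard Gumbel law.

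Behind the front we return to general $\D$ and $q$. For positive measures $\mu$ on $K$ define
\begin{equation}\label{Q}
\begin{gathered}
G(z,w)=\log\Big|\frac{z-\ov w}{z-w}\Big|,\qquad I(\mu)=\iint G\,\dd\mu\,\dd\mu,\\
Q_a(y,s)=\sup_{\mu\ge0}\Big\{\int\big(V(z;y,s)-a\big)\dd\mu(z)-I(\mu)\Big\}.
\end{gathered}
\end{equation}
Recall that $|\psi_N|^2=\partial_x^2\log\tau_N$, where $\tau_N$ is the determinant \eqref{tau} below \cite{BGO2}.

\begin{stat}{Theorem 3}
Let $L=L_N=o(N)$ and $\alpha(\log N)/L\to a\in[0,\infty)$. If $q$ is not constant, assume $L=N^{o(1)}$. If $a>0$, assume that the gas is shielded. Then, whenever $(x_N,t_N)/L\to(y,s)\in\R^2$,
\begin{equation}\label{main}
L^{-2}\log\tau_N(x_N,t_N)\longrightarrow 2Q_a(y,s)\quad\text{in probability}.
\end{equation}
Consequently $|\psi_N(Ly,t_N)|^2\dd y$ converges vaguely, in probability, to the measure $2\partial_y^2Q_a(y,s)$. The support of this measure is exactly the half line $\{y:h(y,s)\ge a\}$.
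\end{stat}

The choice $L=\log N$ shows that the threshold $\alpha$ in Theorem 1 is sharp along the whole front. For $L\gg\log N$ no shielding is assumed, so ellipses are included, and the limit depends only on $K$. For the disk we compute the limiting intensity far behind the front in \eqref{plateau}.

Theorem 3 has the form of the Lax--Levermore theorem \cite{LL}. There $\tau$ is a sum of positive terms and the largest term determines the limit. Here the terms are complex, and shielding is precisely their almost complete cancellation. The main task is to prove that the cancellation goes no further than the size $N^{-\alpha}$ of the sampling noise. The energy problem \eqref{Q} with $a=s=0$ occurs in the spectral theory of soliton condensates \cite{KT,BT}. Theorem 2 is a random analogue of the asymptotic solitons of Kotlyarov and Khruslov \cite{KK}. A threshold that is logarithmic in the noise is also known for Pad\'e approximants \cite{CDM}.

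\head{Soliton gas and sampling noise.}
We write $K_\eps$ for the closed $\eps$-neighborhood of $K$ and $\nu(f)=\int f\dd\nu$. The letters $c,C$ denote positive constants independent of $N$. The symbols $O_\PP(1)$ and $o_\PP(1)$ denote tight sequences and sequences tending to zero in probability. Fix $\eps_0$ such that $K_{3\eps_0}\subset\C^+$ and $r$ is analytic near $K_{3\eps_0}$. Fix also a circle $\gamma_+\subset\C^+$ surrounding $K_{3\eps_0}$.

In case (G) the $w_j$ form a determinantal process with the projection kernel \cite{Gin}
\begin{equation}\label{kernel}
\mathsf K_N(w,w')=\frac N\pi\,\e^{-N(|w|^2+|w'|^2)/2}\sum_{k<N}\frac{(Nw\ov{w'})^k}{k!}.
\end{equation}
Their empirical measure converges in probability to the uniform measure on the unit disk. For each $\eps>0$, all $z_j$ lie in $K_\eps$ outside an event of exponentially small probability. We discard this event when convenient, and $\psi_N$ may be defined arbitrarily on it.

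Let $\kk(z,w)=i/(z-\ov w)$, let $\kk$ also denote the Hermitian matrix $\kk(z_j,z_k)$, and let $\hat c$ be the diagonal matrix of the $\hat c_j$. The conditions \eqref{Y} read $f=i\hat c\,\kk\,\ov g$ and $g=\hat c(\mathbf 1-i\kk\ov f)$. Hence $g=(1+\hat c\,\kk\,\ov{\hat c}\,\ov\kk)^{-1}\hat c\,\mathbf 1$. The Cauchy--Binet formula and the Cauchy determinant give the classical expansions
\begin{gather}
\tau_N=\det(1+\hat c\,\kk\,\ov{\hat c}\,\ov\kk)=\sum_nZ_{n,n},\qquad
\ov\psi_N=\frac{2i}{\tau_N}\sum_n(-1)^nZ_{n+1,n},\label{tau}\\
Z_{n,n'}=\sum_{|S|=n,\ |S'|=n'}\Delta(S)^2\,\ov{\Delta(S')}^2\prod_{j\in S}\hat c_j\prod_{k\in S'}\ov{\hat c}_k\prod_{j\in S,\,k\in S'}\kk(z_j,z_k)^2,\nonumber
\end{gather}
where $\Delta(S)$ is the Vandermonde determinant of the points indexed by $S$.

For any complex measure $\nu$ on $K_{3\eps_0}$ put $F_\nu(z)=\int\e^{2\theta(w;x,t)}(z-w)^{-1}\dd\nu(w)$. Let $\widetilde Y$ solve the Riemann--Hilbert problem with $\widetilde Y(\infty)=\mathbb I$ and jumps
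\[
\begin{pmatrix}1&0\\-F_\nu(z)&1\end{pmatrix}\ \text{on }\gamma_+,\qquad
\begin{pmatrix}1&\ov{F_\nu(\ov z)}\\0&1\end{pmatrix}\ \text{on }\gamma_-=\ov{\gamma_+},
\]
both circles being anticlockwise. It is uniquely solvable by the vanishing lemma \cite{Zhou,GGMN}, and we set $\psi[\nu]=2i\lim z\widetilde Y_{12}$. As in \cite{BGO}, $\psi_N=\psi[\nu_N]$ with $\nu_N=\sum c_j\delta_{z_j}$, and $\psi_\infty=\psi[\nu_\infty]$. The next estimate is uniform in $x$, in $t$ and in the norming constants.

\begin{stat}{Lemma 1}
Let $F_{\nu'}$ be rational of degree at most $n$, with poles in $K_{3\eps_0}$. There is $C$, depending only on $n$, $K_{3\eps_0}$ and $\gamma_+$, such that
$|\psi[\nu]-\psi[\nu']|\le C\sup_{\gamma_+}|F_{\nu-\nu'}|$ whenever the right side is at most one.
\end{stat}

\pf The solution for $\nu'$ continues from the exterior of the circles to a rational matrix $Y'$. It has determinant one and, by Schwarz symmetry, it is unitary on $\R$. Its second column is analytic in $\C^+$. So is its first column after multiplication by a Blaschke product with at most $n$ zeros, all in $K_{3\eps_0}$. By the maximum principle and the symmetry, $Y'$ and its inverse are bounded on $\gamma_\pm$ by a constant of the stated kind. The quotient of the two solutions therefore has jumps $\mathbb I+O(\sup|F_{\nu-\nu'}|)$ on two fixed circles, and the Neumann series gives the claim.\epf

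The sampling noise is the measure
\[
X_N=\frac{\mathcal A}{\pi N}\sum_j\ov{q(z_j)}\,\delta_{z_j}-\frac1\pi\,\ov q\,\chi_\D\,\dd^2z,\qquad \nu_N-\nu_\infty=rX_N .
\]

\begin{stat}{Lemma 2}
Fix $0<\eps\le\eps_0$. On functions analytic near $K_\eps$, the noise $X_N$ acts as a measure on $K_\eps$ of total variation $N^{-\alpha}O_\PP(1)$.
\end{stat}

\pf By Cauchy's formula it suffices to bound $X_N(1/(z-\cdot))$ by $CN^{-\alpha}$ in mean square, for $z$ on a fixed contour around $K$ in $K_\eps$. In case (U) this follows from independence.

In case (G) take the contour $\partial K_\eps$. Multiply $\ov{q(w)}/(z-w)$ by a smooth radial cutoff equal to one on $K_{\eps/2}$ and supported in $K_{3\eps/4}$, and call the result $\phi$. In the variables $w_j$, the variance of $\sum\phi$ is $\frac12\iint|\phi(w)-\phi(w')|^2|\mathsf K_N|^2$. This is at most ${\rm Lip}(\phi)^2\,{\rm Var}\sum w_j={\rm Lip}(\phi)^2$. The angular average of $\phi$ is the cutoff times a polynomial in $|w|^2$ of degree at most $m$. Since
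$\E\sum_j|w_j|^{2k}=\sum_{i<N}\frac{(i+k)!}{i!\,N^k}=\frac N{k+1}+O(1)$,
the mean of $\sum\phi$ is within $O(1)$ of $N$ times the average of $\phi$ on the disk.\epf

\sub{Proof of Theorem 1.} We may assume $a+\eps<\alpha$. Choose $C$ so large that the region lies in $x\ge-C\log N$, and that $V\le0$ on $K_{\eps_0}$ when $x\ge C\log N$ and $|t|\le M\log N$. For $|x|\le C\log N$ the function $V$ has Lipschitz constant $O(\log N)$ on $K_{\eps_0}$. Hence, for small $\eps'$, we have $V\le(a+\eps/2)\log N$ on $K_{\eps'}$ throughout the region. Lemma 2 gives $\sup_{\gamma_+}|F_{\nu_N-\nu_\infty}|\le N^{a-\alpha+\eps/2}O_\PP(1)$ uniformly there, and Lemma 1 applies with $\nu'=\nu_\infty$.\epf

\head{Soliton train at the front.}
We prove Theorem 2. Near the front the factor $\e^{2\theta}$ concentrates the noise at the top $z_*$ of the disk. Put
\[
\delta=\sqrt{\frac\rho{4\ell}},\quad u=\frac{w-z_*}\delta,\quad E(w)=\e^{-2i\ell(w-z_*)},\quad
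\omega(\phi)=\frac1A\,X_N(rE\phi),\quad \xi_j^N=\omega(u^j).
\]

\begin{stat}{Lemma 3}
The $\xi_j^N$ have the Gaussian limit stated in Theorem 2. Moreover, for every fixed polynomial $\Pi$,
\begin{equation}\label{tight}
\oint_{\partial K_{3\eps_0}}\Big|\omega\Big(\frac{\Pi(u)}{\zeta-w}\Big)\Big|\,|\dd\zeta|=O_\PP(1).
\end{equation}
\end{stat}

\pf Write $w=z_*+\delta u_1-iv$. Then $|E|^2=\e^{-4\ell v}$, and on $\D$ we have $v\ge u_1^2/(8\ell)$, with asymptotic equality on the boundary near $z_*$. By dominated convergence, the functions $\phi_j=rEu^j$ satisfy
\begin{equation}\label{lap}
\int_\D\phi_j\ov\phi_k\,\dd^2w=|r(z_*)|^2\frac{\delta}{4\ell}\Big(\int_\R u_1^{j+k}\e^{-u_1^2/2}\dd u_1+o(1)\Big).
\end{equation}
The same formula multiplied by $4\ell^2$ holds for $\int_\D\phi_j'\ov{\phi_k'}$. The values $\phi_j(\lambda)$ are exponentially small in $\ell$. By the mean value property, $X_N(\phi)=\rho^2N^{-1}\sum_k(\phi(z_k)-\phi(\lambda))$ for analytic $\phi$.

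In case (U), $\xi_j^N$ is thus a sum of independent centered terms of size $O(\ell^CN^{-1/2})$. We have $\E\,\xi_j^N\xi_k^N=0$ by the mean value property, and $\E\,\xi_j^N\ov{\xi_k^N}$ has the stated limit by \eqref{lap} and \eqref{ell}. Lindeberg's theorem applies.

In case (G) the test functions depend on $N$, so the central limit theorem of \cite{RV} does not apply directly. We use the moment method of \cite{DS}. Truncate the Taylor series at $\lambda$ at degree $\lfloor\ell^2\rfloor$. A function analytic and $O(\e^{C\ell})$ on $K_{2\eps_0}$ then changes on $K_{\eps_0}$, together with its derivative, by less than any power of $1/N$. The statistics become linear combinations of the power sums $\sum_jw_j^k$ with $1\le k\le\ell^2$. The orthogonality of monomials gives, for Schur polynomials,
\[
\E\,s_\varkappa(w)\ov{s_{\varkappa'}(w)}=\delta_{\varkappa\varkappa'}\prod_{(i,j)\in\varkappa}\Big(1+\frac{j-i}N\Big).
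\]
So on symmetric polynomials of degree $O(\ell^2)$ this inner product differs by $O(\ell^4/N)$, in operator norm, from the one that makes the $s_\varkappa$ orthonormal. For the latter, the power sums have the mixed moments of independent circular Gaussians of variances $k$. This corresponds to the covariance $\pi^{-1}\int_\D\phi'\ov{\tilde\phi'}$ for the centered linear statistics of $\phi$ and $\tilde\phi$. By \eqref{lap} and \eqref{ell}, all mixed moments of the truncated $\xi_j^N$ converge to the stated Gaussian ones.

In both cases the same variance computation bounds the integrand of \eqref{tight} in mean square, uniformly in $\zeta$, on the event that all $z_j$ lie in $K_{\eps_0}$.\epf

\sub{Reduction to finitely many solitons.} All estimates below are uniform in the region of Theorem 2. Define
\[
\Omega=A\e^{2\theta(z_*;x,t)},\qquad \varphi(w)=\e^{2\theta(w;x+\ell,t)-2\theta(z_*;x+\ell,t)},\qquad \phi(w)=\frac{\Omega\,\varphi(w)}{z-w}\quad(z\in\gamma_+).
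\]
Then $F_{\nu_N-\nu_\infty}(z)=\omega(\phi)$. By \eqref{ell}, $|\phi(w)|\le C\e^{-2(x+\ell)\im w}$ on $K_{3\eps_0}$. If $x+\ell\ge\log\ell$, Cauchy's formula and \eqref{tight} give $\omega(\phi)=o_\PP(1)$. Hence $\psi_N-\psi_\infty=o_\PP(1)$ by Lemma 1, and the solitons $\Psi(z_*,c_n^*)$ are also $o_\PP(1)$ there.

We may therefore assume $|x+\ell|\le C\log\ell$. Then $\psi_\infty=o(1)$, and $|\phi|\le\ell^{C_1}$ for some $C_1$. Fix an integer $J>2C_1+2k$ and the nodes $\zeta_l=z_*+l\delta$, $1\le l\le J$. Define $\omega_l=O_\PP(1)$ by $\sum_l\omega_l\,l^j=\xi_j^N$ for $0\le j<J$, and put
\[
\nu'=\rho^2r(\lambda)\,\delta_\lambda+A\sum_l\omega_lE(\zeta_l)^{-1}\delta_{\zeta_l}.
\]
Then $F_{\nu_N-\nu'}(z)=\omega(\phi-\mathcal L\phi)$, where $\mathcal L\phi$ is the Lagrange interpolant at the nodes. Hermite's formula reads
\[
(\phi-\mathcal L\phi)(w)=\frac{\delta^J}{2\pi i}\oint_{\partial K_{3\eps_0}}\frac{\prod_l(u-l)}{\zeta-w}\,\frac{\phi(\zeta)\,\dd\zeta}{\prod_l(\zeta-\zeta_l)} .
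\]
With \eqref{tight} it gives $F_{\nu_N-\nu'}=\delta^J\ell^{C_1}O_\PP(1)=o_\PP(1)$. By Lemma 1, $\psi_N=\psi[\nu']+o_\PP(1)$.

\sub{Splitting of the train.} We apply \eqref{tau} to $\nu'$. The weight at $\zeta_l$ is $\hat c_l=\Omega\,\omega_l(1+O(\delta\log\ell))$, while the weight $\hat c_0$ at $\lambda$ satisfies $|\hat c_0|\ge\e^{b\ell}$. The terms in which $\lambda$ is missing from $S$ or from $S'$ are thus $|\hat c_0|^2o_\PP(1)$. For the other terms we use
\[
(\zeta_l-\lambda)^2\kk(\zeta_l,\lambda)^2\to-B^2,\qquad \kk(\zeta_l,\zeta_{l'})\to\frac1{2\eta},\qquad
\sum_{\substack{S\subset\{1,\dots,J\}\\|S|=n}}\Delta(S)^2\prod_{l\in S}\omega_l=\delta^{n(n-1)}\widetilde D_n .
\]
Here $\widetilde D_n=\det(\sum_l\omega_l\,l^{i+j})_{0\le i,j<n}$ is $O_\PP(1)$, and equals $D_n$ for $n\le k+1$. The contribution of these terms to $Z_{n+1,n'+1}$ is
\[
\frac{|\hat c_0|^2}{4b^2}\,(2\eta)^{(n-n')^2}\,T_n\ov{T_{n'}}\,\Big(\widetilde D_n\ov{\widetilde D_{n'}}+o_\PP(1)\Big),\qquad
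T_n=\frac{(-B^2\Omega)^n\delta^{n(n-1)}}{(2\eta)^{n^2}} .
\]
By \eqref{ell},
\[
\frac{T_{n+1}}{T_n}=-\e^{-2\eta\ell}\e^{2\theta(z_*;x,t)}\Big(\frac{\rho}{16\eta^2\ell}\Big)^n=O(\ell^{k+1/2-n}).
\]
So $T_n=o(|T_{k+1}|)$ for $n\ge k+2$. The limiting Gaussian vector is nondegenerate, hence $1/D_n=O_\PP(1)$. With $a_n=T_nD_n$ we conclude that
\begin{equation}\label{ratio}
\ov{\psi[\nu']}=4i\eta\,\frac{\sum_{n=0}^k\kappa_n|a_n|^2}{\sum_{n=0}^{k+1}|a_n|^2}+o_\PP(1),\qquad
\kappa_n=(-1)^{n+1}\frac{a_{n+1}}{a_n}=\frac{c_n^*\e^{2\theta(z_*;x,t)}}{2\eta}.
\end{equation}
Now $\kappa_{n+1}/\kappa_n=\ell^{-1}O_\PP(1)$. Let $n_0\le k$ minimize $|\log|\kappa_n||$. Then $1/\kappa_n=o_\PP(1)$ for $n<n_0$ and $\kappa_n=o_\PP(1)$ for $n>n_0$. Every $a_n$ other than $a_{n_0}$ and $a_{n_0+1}$ is therefore negligible compared with the larger of these two. It follows that both the fraction in \eqref{ratio} and $\sum_{n\le k}\kappa_n/(1+|\kappa_n|^2)$ equal $\kappa_{n_0}/(1+|\kappa_{n_0}|^2)+o_\PP(1)$. By \eqref{one}, this proves Theorem 2.\epf

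\head{Anti-concentration of the noise.}
Behind the front a growing number of moments of the noise matter. We show that their joint law cannot concentrate on a very small set. Write $\|\cdot\|$ for the supremum norm on $K$. We use three classical facts.
\begin{itemize}
\item[(P1)] A polynomial $g$ of degree $n$ in $\re z,\im z$ satisfies $\|\nabla g\|\le Cn^2\|g\|$.
\item[(P2)] For each $\eps>0$ there is $\eps'>0$ such that every polynomial $p(z)$ satisfies
$\sup_{K_{\eps'}}|p|\le\e^{\eps\deg p}\sup\{|p(z)|:{\rm dist}(z,\C\setminus\D)\ge\eps'\}$.
\item[(P3)] There are $\eps_1\in(0,\eps_0)$ and $c,C$ such that every $f$ analytic near $K_{\eps_0}$, with $|f|\le1$ on $K_{\eps_0}$, is within $C\e^{-cn}$ on $K_{\eps_1}$ of a polynomial of degree less than $n$.
\end{itemize}
The first two are Markov's inequality \cite{Wi} and the Bernstein--Walsh inequality \cite{Wa}, applied to the triangles of the cone condition. The third is Walsh's approximation theorem \cite{Wa}, and uses that $\C\setminus K$ is connected.

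Choose finitely many points $o_i\in\D$ such that each of the triangles contains one. Put $W=\prod_i(z-o_i)^{m+1}$, and let $\mathcal V_d$ be the $d$-dimensional space of products of $W$ with polynomials of degree less than $d$. By Taylor's formula,
\begin{equation}\label{poinc}
\|p\|\le C\|p^{(m+1)}\|,\qquad p\in\mathcal V_d .
\end{equation}
Take an Auerbach basis $p_1,\dots,p_d$ of $\mathcal V_d$, so that $\max|v_k|\le\|\sum v_kp_k\|\le\sum|v_k|$ for $v\in\C^d$. We identify the dual space $\mathcal V_d^*$ with $\C^d$ by $\Lambda\mapsto(\Lambda(p_k))_k$, and write $\vol$ for Lebesgue measure. The unit ball of the dual norm has volume at most $\pi^d$. Let $\mathsf X\in\mathcal V_d^*$ be the restriction of $N^\alpha X_N$. For $\mathcal E\subset\mathcal V_d^*$ let $\mathcal E^+$ be its closed $\e^{-2d}$-neighborhood in the dual norm.

\begin{stat}{Lemma 4}
Let $d\to\infty$ and $d=o(N)$, with $d=N^{o(1)}$ if $m>0$. If the compact sets $\mathcal E_N$ satisfy $\vol\mathcal E_N^+\le\e^{-\eps d^2}$ for a fixed $\eps>0$, then $\PP(\mathsf X\in\mathcal E_N)\to0$.
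\end{stat}

\pf Passing to subsequences, we may assume that either $d=N^{o(1)}$, or $m=0$ and $\log N=o(d)$.

\sub{First case: $d=N^{o(1)}$.} We estimate the characteristic function, as is done for traces of unitary matrices in \cite{JL}. For $p\in\mathcal V_d$, the variable $\re\mathsf X(p)$ equals $\sum g(z_j)$ up to a constant, where $g=\pi^{-1}\mathcal AN^{\alpha-1}\re(\ov qp)$. In both ensembles
\begin{equation}\label{char}
\big|\E\,\e^{i\sum g(z_j)}\big|^2\le\exp\Big(-\frac12\iint|\e^{ig(z)}-\e^{ig(z')}|^2\,\mathsf w(z,z')\,\dd^2z\,\dd^2z'\Big).
\end{equation}
In case (U), $\mathsf w=N/\mathcal A^2$ on $\D\times\D$, and \eqref{char} is the inequality $(1-x)^N\le\e^{-Nx}$. In case (G), $\mathsf w$ is the squared modulus of the kernel \eqref{kernel} written in the variable $z$. The expectation is then $\det U$, where $U$ is the compression of $\e^{ig}$ to the range of the kernel, and \eqref{char} is the inequality $\det U^*U\le\exp(\Tr U^*U-N)$.

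Put $\mathsf s=\|\nabla g\|$. The function $\partial^{m+1}\ov\partial^{\,m}\re(\ov qp)$ is a fixed nonzero multiple of $p^{(m+1)}$. So (P1) and \eqref{poinc} give
\[
\mathsf s\ge c\,d^{-4m}N^{\alpha-1}\|p\|,\qquad \|\nabla^2g\|\le Cd^2\,\mathsf s .
\]
Near a point where $|\nabla g|=\mathsf s$, the cone condition therefore provides a square in $\D$ of side $\varrho=cd^{-2}$, at distance at least $\varrho$ from $\partial\D$, on which the derivative of $g$ along one side lies in $[\mathsf s/2,\mathsf s]$. For an interval $\mathcal J$ and any real $\vartheta_0$ we have $\int_{\mathcal J}|\e^{i\vartheta}-\e^{i\vartheta_0}|^2\dd\vartheta\ge c|\mathcal J|\min(1,|\mathcal J|^2)$. Taking $g$ as the variable along that direction, we find for each parallel subsquare $\Sigma$ of side $l$
\begin{equation}\label{square}
\iint_{\Sigma\times\Sigma}|\e^{ig(z)}-\e^{ig(z')}|^2\ge c\,l^4\min(1,\mathsf s^2l^2).
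\end{equation}
In case (U) we use \eqref{square} with $l=\varrho$. In case (G) we sum it over at least $cN\varrho^2$ disjoint subsquares of side $N^{-1/2}$, on each of which $\mathsf w\ge cN^2$. Indeed, the full series in \eqref{kernel} would give the modulus $\frac N\pi\e^{-N|w-w'|^2/2}$, and the tail contributes $O(\varrho^{-2})=o(N)$ by the Cauchy--Schwarz inequality and Chebyshev's inequality for the Poisson law. In both cases we obtain, for $p=\sum v_kp_k$,
\[
\big|\E\,\e^{i\re\mathsf X(p)}\big|\le\exp\big(-c\,d^{-C}\min(|v|^2,N)\big).
\]
Add to $\mathsf X$ an independent standard Gaussian vector of $\R^{2d}$ multiplied by $\e^{-3d}$. By Fourier inversion the sum has density at most
\[
(Cd^C)^d+(2\pi\e^{6d})^d\,\e^{-cNd^{-C}}=\e^{o(d^2)} .
\]
The added vector has dual norm at most $\e^{-2d}$ with probability at least $1/2$. Hence $\PP(\mathsf X\in\mathcal E_N)\le\e^{o(d^2)}\vol\mathcal E_N^+\to0$.

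\sub{Second case: $m=0$ and $\log N=o(d)$.} We claim that for each $\eps_2>0$, with probability tending to one, all polynomials $f$ of degree at most $2d$ satisfy
\begin{equation}\label{samp}
\|f\|\le\e^{\eps_2d}\max_j|f(z_j)| .
\end{equation}
By (P2), $|f(z_0)|\ge\e^{-\eps_2d/2}\|f\|$ at the center $z_0$ of a disk $\mathcal O\subset\D$ whose radius depends only on $\eps_2$. We use only the points $z_j$ that lie in $K$. The two-point function is $O(N^2)$, so $\sum_{j\ne k}|z_j-z_k|^{-1}\le MN^2$ with probability at least $1-C/M$. On this event delete the points with $\sum_{k\neq j}|z_j-z_k|^{-1}>M^2N$, of which there are at most $N/M$. For each zero $\zeta$ of $f$, mark a surviving point nearest to $\zeta$, and then delete the marked points too. At most $2N/M$ points are lost in all. By the triangle inequality the remaining ones satisfy $\sum_k|z_k-\zeta|^{-1}\le2M^2N$ for every zero $\zeta$.

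Consequently, replacing $|z_k-\zeta|$ by $\max(|z_k-\zeta|,M^{-3})$ changes $\sum_k\log|z_k-\zeta|$ by at most $2N/M$. The functions $\log[\max(|z-\zeta|,M^{-3})/(1+|\zeta|)]$, $\zeta\in\C$, are equicontinuous and $O(\log M)$ on $K$. The empirical measure tends to the uniform one. Hence the average of $\log|z_k-\zeta|$ over the remaining points in $\mathcal O$ is at least the area average over $\mathcal O$, minus $C M^{-1}\log M+o_\PP(1)$, uniformly in $f$ and $\mathcal O$. By subharmonicity the area average is at least $\log|z_0-\zeta|$. Summing over the zeros and taking $M$ large proves \eqref{samp}.

Apply \eqref{samp} to $f=\sum v_kp_k'$ and use \eqref{poinc}. With probability tending to one, $\sum_j|\sum_kv_kp_k'(z_j)|^2\ge\e^{-\eps d/4}|v|^2$ for all $v$. By the Cauchy--Binet formula there is then a set $S$ of $d$ indices with
\begin{equation}\label{jac}
\big|\det(p_k'(z_j))_{k\le d,\,j\in S}\big|^2\ge N^{-d}\e^{-\eps d^2/4}\ge\e^{-\eps d^2/2}.
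\end{equation}
Fix $S$ and condition on the other points. The conditional density of $(z_j)_{j\in S}$ is at most $(CN)^d$. In case (G) this is the bound $|F(w)|^2\e^{-N|w|^2}\le(N/\pi)^d\int|F|^2\e^{-N|\cdot|^2}$ for entire functions $F$ on $\C^d$. The map $(z_j)_{j\in S}\mapsto\mathsf X$ is a holomorphic polynomial map of degree at most $2d$. Its complex Jacobian is the determinant in \eqref{jac} times $({\rm const}\cdot N^{\alpha-1})^d$. By B\'ezout's theorem each value has at most $(2d)^d$ nondegenerate preimages. A change of variables and a sum over $S$ give
\[
\PP(\mathsf X\in\mathcal E_N)\le o(1)+N^{Cd}\,\e^{\eps d^2/2}\vol\mathcal E_N\longrightarrow0 .
\]
\epf

\head{Soliton gas behind the front.}
We prove Theorem 3. Following \cite{BGO2}, we express $\tau_N$ through a Hankel operator. Let $e_z(\varsigma)=\e^{iz\varsigma}\in L^2(0,\infty)$, and let $e_z\otimes e_z$ be the operator with kernel $\e^{iz(\varsigma+\varsigma')}$. At $(x,t)=(x_N,t_N)$ put
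\[
H(\nu)=\int\e^{2\theta(z)}\,e_z\otimes e_z\,\dd\nu(z),\qquad \Phi(H)=\tfrac12\log\det(1+HH^*),\qquad\Phi(\nu)=\Phi(H(\nu)).
\]
Since $\int_0^\infty e_z\ov{e_w}=\kk(z,w)$, we have $\log\tau_N=2\Phi(\nu_N)$. The Gram determinant of $e_{\zeta_1},\dots,e_{\zeta_n}$ is
\begin{equation}\label{gram}
\mathcal G(\zeta)=\prod_l(2\im\zeta_l)^{-1}\exp\Big(-\sum_{k\ne l}G(\zeta_k,\zeta_l)\Big).
\end{equation}

\begin{stat}{Lemma 5}
Let $H,H'$ be trace class operators.
\begin{itemize}
\item[\rm(a)] $|\Phi(H)-\Phi(H')|$ is at most the trace norm of $H-H'$. It is also at most ${\rm rank}(H-H')\log(1+\|H\|_{\rm op}+\|H'\|_{\rm op})$.
\item[\rm(b)] $\e^{\Phi(\nu)}\le\sum_{n\ge0}\frac1{n!}\int\mathcal G(\zeta)\prod_{l=1}^n|\e^{2\theta(\zeta_l)}|\,\dd|\nu|(\zeta_l)$.
\item[\rm(c)] Let $\zeta_1,\dots,\zeta_n$ be distinct, let $v_l\ne0$, and put $\Theta=\log(\mathcal G(\zeta)\prod|v_l|)$. If $u_1,\dots,u_n$ are independent and uniform in the unit disk, then
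$\Phi(H+\sum u_lv_l\,e_{\zeta_l}\otimes e_{\zeta_l})\le\Theta-T$ with probability at most $2^n\e^{-T}$.
\end{itemize}
\end{stat}

\pf In terms of singular values, $\Phi=\frac12\sum\log(1+s_k^2)$. So (a) follows from Mirsky's inequality $\sum|s_k(H)-s_k(H')|\le\Tr|H-H'|$ and from interlacing.

Next, $\e^{2\Phi}$ is the sum of the squared Hilbert--Schmidt norms of the exterior powers of $H$. The $n$-th exterior power of $H(\nu)$ is $1/n!$ times the integral against $\nu^{\otimes n}$ of rank one operators of norm $\mathcal G(\zeta)\prod|\e^{2\theta(\zeta_l)}|$. This gives (b).

For (c), compress the perturbed operator to a map from ${\rm span}(\ov{e_{\zeta_l}})$ to ${\rm span}(e_{\zeta_l})$, and let $P(u)$ be its determinant in orthonormal bases. Then $|P|\le s_1\cdots s_n\le\e^\Phi$. The polynomial $P$ is affine in each $u_l$, and the coefficient of $u_1\cdots u_n$ has modulus $\e^\Theta$. Since $\E|u_l-w|^{-1}\le2$ for every $w\in\C$, integrating one variable at a time gives $\E|P|^{-1}\le2^n\e^{-\Theta}$. Markov's inequality concludes the proof.\epf

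Note that $\|H(\nu)\|_{\rm op}\le\e^{CL}$ for every measure $\nu$ on $K_{3\eps_0}$ of total variation at most $\e^L$. Below $V$ stands for $V(\cdot\,;y,s)$.

\sub{Upper bound.} Fix a small $\eps>0$. If $a>0$, then $H(\nu_\infty)$ has bounded rank, so $\Phi(\nu_N)\le\Phi(rX_N)+CL$ by Lemma 5(a). By Lemma 2, with probability tending to one, $H(rX_N)=H(\nu)$ for a measure $\nu$ on $K_\eps$ of total variation at most $\e^{(\eps-a)L}$. If $a=0$, the measure $\nu=\nu_N$ itself has this support and size. Lemma 5(b) and \eqref{gram} give, for large $N$,
\[
\Phi(\nu)\le1+\sup_n\ \sup_{\zeta\in K_\eps^n}\Big\{L\sum_l\big(V(\zeta_l)-a+3\eps\big)-\sum_{k\ne l}G(\zeta_k,\zeta_l)\Big\}.
\]
Let $\mu$ be $1/L$ times the sum of the uniform probability measures on the circles of radius $\eps$ about the $\zeta_l$. The function $V$ is harmonic, $G$ is superharmonic in each variable, and each circle has bounded energy. So the bracket is at most $L^2\{\int(V-a+4\eps)\dd\mu-I(\mu)\}$. Thus $\Phi(\nu_N)\le L^2Q^\eps+CL$, where $Q^\eps$ is defined by \eqref{Q} with $K_{2\eps}$ and $a-4\eps$ in place of $K$ and $a$.

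Since $G\ge c>0$ on $K_{3\eps_0}\times K_{3\eps_0}$, almost maximizing measures have bounded mass. Their weak limits as $\eps\to0$ are supported in $K$, and $I$ is lower semicontinuous. Hence $\limsup_{\eps\to0}Q^\eps\le Q_a(y,s)$.

\sub{Lower bound.} Since $\Phi\ge0$, we may assume $Q_a(y,s)>0$. Let $\mu\ne0$ have finite energy, and let $\mathcal Q(\mu)$ be the bracket in \eqref{Q}. Such a measure has no atoms, so by monotone convergence it suffices to consider $\mu$ supported away from the zeros of $r$. Put $n=\lfloor L\mu(K)\rfloor$. Averaging over $n$ independent points with law $\mu/\mu(K)$, we find deterministic $\zeta_1,\dots,\zeta_n\in K$ with
\[
\Theta:=\log\Big(\mathcal G(\zeta)\prod_l\big|N^{-\alpha}r(\zeta_l)\e^{2\theta(\zeta_l)}\big|\Big)\ge L^2\big(\mathcal Q(\mu)-o(1)\big).
\]
It remains to prove that, for every $\eps>0$,
\begin{equation}\label{goal}
\PP\big(\Phi(\nu_N)\le\Theta-\eps L^2\big)\longrightarrow0 .
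\end{equation}

Let $d=\lfloor ML\rfloor$ with a large constant $M$. We first show that $\Phi$ is essentially determined by the moments in $\mathcal V_d$. Let $\nu,\nu',\sigma$ be measures on $K_{\eps_1}$ of total variation at most $\e^L$, with $\nu-\nu'=r\sigma$. We claim that
\begin{equation}\label{comp}
|\sigma(p)|\le\e^{-d}\|p\|\ \text{ for all }p\in\mathcal V_d\quad\Longrightarrow\quad|\Phi(\nu)-\Phi(\nu')|\le CL .
\end{equation}
For $f$ analytic near $K_{\eps_0}$, let $\mathcal Lf$ be its Hermite interpolant at the zeros of $W$. Applying (P3) to $(f-\mathcal Lf)/W$ gives
\[
|\sigma(f-\mathcal Lf)|\le C(\e^{-d}+\e^{L-cd})\sup_{K_{\eps_0}}|f| .
\]
By duality this also holds in the trace norm for $f=r\e^{2\theta}e_z\otimes e_z$, whose trace norm is at most $\e^{CL}$ with $C$ independent of $M$. For large $M$, the operator $H(r\sigma)$ is therefore within trace norm one of $\sigma(\mathcal Lf)$. The latter has its range in the span of the $\partial_z^je_{o_i}$ with $j\le m$, so its rank is bounded. Lemma 5(a) gives \eqref{comp}.

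By Lemma 2 and (P2) there is a deterministic $R=\e^{o(d)}$ such that the dual norm of $\mathsf X$ is at most $R$ with probability tending to one. Call a configuration in $K_{\eps_1}^N$ {\it bad} if it satisfies this bound and $\Phi(\nu_N)\le\Theta-\eps L^2$. Let $\mathcal E$ be the compact set of values taken by $\mathsf X$ on bad configurations.

For $\Lambda\in\mathcal V_d^*$ and $u$ uniform in the unit polydisk of $\C^n$, put $\Lambda_u=\Lambda+\sum u_l\delta_{\zeta_l}$. We claim that for every $\Lambda$
\begin{equation}\label{slice}
\PP_u(\Lambda_u\in\mathcal E^+)\le2^n\e^{-\eps L^2+CL}.
\end{equation}
If the event is not empty, fix a point $u^0$ in it and a bad configuration whose value of $\mathsf X$ is within $\e^{-2d}$ of $\Lambda_{u^0}$. Let $\nu^0$ be its measure $\nu_N$. For any other $u$ in the event, choose $\nu^u$ in the same way. Then \eqref{comp} applies to the pair
\[
\nu^u\qquad\text{and}\qquad \nu^0+N^{-\alpha}\sum_l(u_l-u_l^0)\,r(\zeta_l)\,\delta_{\zeta_l},
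\]
because the corresponding $\sigma$ has dual norm at most $2N^{-\alpha}\e^{-2d}$ on $\mathcal V_d$. So the second measure has $\Phi\le\Theta-\eps L^2+CL$, and Lemma 5(c) gives \eqref{slice}.

Each $\delta_{\zeta_l}$ has dual norm at most one, so the event in \eqref{slice} is empty unless $\Lambda$ has norm at most $R+n+1$. By the translation invariance of volume,
\[
\vol\mathcal E^+=\int\PP_u(\Lambda_u\in\mathcal E^+)\,\dd\Lambda\le\pi^d(R+n+1)^{2d}\,2^n\e^{-\eps L^2+CL}=\e^{-\eps L^2+o(L^2)} .
\]
Lemma 4 now gives \eqref{goal}. This proves \eqref{main}.

\sub{The intensity.} The function $y\mapsto L^{-2}\log\tau_N(Ly,t_N)$ is convex, with second derivative $|\psi_N(Ly,t_N)|^2$. Every subsequence has a further subsequence along which \eqref{main} holds almost surely at all rational $y$. Convexity then gives locally uniform convergence, and hence vague convergence of the second derivatives.

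Optimizing over the mass in \eqref{Q} gives
\[
\sqrt{Q_a(y,s)}=\sup_{\mu(K)=1}\frac{\big(\int(V-a)\dd\mu\big)_+}{2\sqrt{I(\mu)}} .
\]
This function is convex in $y$ and vanishes for large positive $y$. It is positive exactly where $h(y,s)>a$, because $K$ is the closure of an open set. It is therefore strictly decreasing on that half line, and its square is strictly convex there. This identifies the support and completes the proof of Theorem 3.\epf

\head{Constant intensity for the disk.}
Let $K$ be the disk and $s=0$, which covers every fixed time. Put $p=\sqrt{b^2-\rho^2}$ and $R=\rho/(b+p)$. Parametrize $\partial K$ by $(z-\re\lambda-ip)/(z-\re\lambda+ip)=R\e^{i\vartheta}$. On $\partial K$,
\[
\im z=p\Big(1+2\sum_{n\ge1}R^n\cos n\vartheta\Big),\qquad
G=\log\frac1R+\sum_{n\ge1}\frac{1-R^{2n}}n\cos n(\vartheta-\vartheta').
\]
So the measure $\mu_0=f_0\,\dd\vartheta/2\pi$, with
\[
f_0(\vartheta)=\frac p{\log(1/R)}+4p\sum_{n\ge1}\frac{nR^n}{1-R^{2n}}\cos n\vartheta,
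\]
has Green potential $G\mu_0=\im z$ on $K$. The function $\im z-G\mu_0$ is positive and harmonic in $\C^+\setminus K$, so $f_0>0$ by Hopf's lemma. Similarly $\mu_1=\dd\vartheta/(2\pi\log(1/R))$ has potential one on $K$.

Let $y<-a/(2\log(1/R)\min f_0)$. Then $\mu=|y|\mu_0-\frac a2\mu_1$ is positive and satisfies $2G\mu=V-a$ on $K$. For any $\mu'$ of finite energy we get $\mathcal Q(\mu')=I(\mu)-I(\mu-\mu')\le I(\mu)$. Hence $Q_a=I(\mu)$, and on this half line the limiting intensity is the constant
\begin{equation}\label{plateau}
2\partial_y^2Q_a=4I(\mu_0)=4(b^2-\rho^2)\Big[\frac1{\log(1/R)}+4\sum_{n\ge1}\frac{nR^{2n}}{1-R^{2n}}\Big].
\end{equation}
It depends neither on $\beta$ nor on the ensemble.

\head{Remark.}
The condition $L=o(N)$ in Theorem 3 cannot be dropped. Lemma 5(a) gives $\log\tau_N\le CN(1+|x|+|t|)$, whereas $Q_0(y,0)$ grows quadratically as $y\to-\infty$.

Some assumption on the sampling is also necessary. For $N=M^2$ and $q=1$, take the points $\lambda+\rho\sqrt{k/M}\,\e^{2\pi il/M}$ with $1\le k,l\le M$. They fill the disk uniformly, and their moments about $\lambda$ of orders $1,\dots,M-1$ vanish. Hence $|X_N(f)|\le C\e^{-c\sqrt N}\sup_{K_{\eps_0}}|f|$ for analytic $f$. By Lemma 1 this gas remains shielded for $|x|+|t|\le c'\sqrt N$. So $\D$ and $\beta$ alone do not determine the double scaling limit.

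\head{Conclusions.}
We have shown that a shielded random soliton gas remains shielded until the factor $\e^{2\theta}$ compensates the size $N^{-\alpha}$ of the sampling noise, and no further. To leading order, the Ginibre gas is therefore shielded twice as far as the uniform one. For the disk at bounded times, the front is a train of solitons generated by the top of the disk and described by Gaussian Hankel determinants. Behind the front the averaged intensity is deterministic and is given by the energy problem \eqref{Q}. For the disk it reaches the constant \eqref{plateau} within a distance of order $\log N$.

Behind the front our result is a weak limit. We have not determined the law of the oscillations of $\psi_N$ on the unit scale in that region. We have also not located the front for Fekete points, or for the ellipse, where the limiting gas itself contains infinitely many solitons.

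\begin{thebibliography}{99}
\bibitem{Z} V. E. Zakharov, Kinetic equation for solitons, Sov. Phys. JETP {\bf 33}, 538 (1971).
\bibitem{GGJM} M. Girotti, T. Grava, R. Jenkins, K. McLaughlin, Rigorous asymptotics of a KdV soliton gas, Commun. Math. Phys. {\bf 384}, 733 (2021).
\bibitem{ET} G. El, A. Tovbis, Spectral theory of soliton and breather gases for the focusing nonlinear Schr\"odinger equation, Phys. Rev. E {\bf 101}, 052207 (2020).
\bibitem{BGO} M. Bertola, T. Grava, G. Orsatti, Soliton shielding of the focusing nonlinear Schr\"odinger equation, Phys. Rev. Lett. {\bf 130}, 127201 (2023); arXiv:2112.05985.
\bibitem{BGO2} M. Bertola, T. Grava, G. Orsatti, $\bar\partial$-problem for the focusing nonlinear Schr\"odinger equation and soliton shielding, Proc. R. Soc. A {\bf 481}, 20240764 (2025).
\bibitem{GGMN} M. Girotti, T. Grava, K. McLaughlin, J. Najnudel, Law of large numbers and central limit theorem for random sets of solitons of the focusing nonlinear Schr\"odinger equation, arXiv:2411.17036.
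\bibitem{FGP} G. Falqui, T. Grava, C. Puntini, Shielding of breathers for the focusing nonlinear Schr\"odinger equation, arXiv:2412.16696.
\bibitem{LL} P. D. Lax, C. D. Levermore, The small dispersion limit of the Korteweg--de Vries equation I, Comm. Pure Appl. Math. {\bf 36}, 253 (1983).
\bibitem{KT} A. Kuijlaars, A. Tovbis, On minimal energy solutions to certain classes of integral equations related to soliton gases for integrable systems, arXiv:2101.03964.
\bibitem{BT} M. Bertola, A. Tovbis, Dirichlet energy and focusing NLS condensates of minimal intensity, arXiv:2412.19373.
\bibitem{KK} V. P. Kotlyarov, E. Ya. Khruslov, Solitons of the nonlinear Schr\"odinger equation generated by the continuum, Theor. Math. Phys. {\bf 68}, 751 (1986).
\bibitem{CDM} O. Costin, G. V. Dunne, M. Meynig, Noise effects on Pad\'e approximants and conformal maps, arXiv:2208.02410.
\bibitem{Gin} J. Ginibre, Statistical ensembles of complex, quaternion, and real matrices, J. Math. Phys. {\bf 6}, 440 (1965).
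\bibitem{Zhou} X. Zhou, The Riemann--Hilbert problem and inverse scattering, SIAM J. Math. Anal. {\bf 20}, 966 (1989).
\bibitem{RV} B. Rider, B. Vir\'ag, The noise in the circular law and the Gaussian free field, Int. Math. Res. Not., rnm006 (2007).
\bibitem{DS} P. Diaconis, M. Shahshahani, On the eigenvalues of random matrices, J. Appl. Probab. {\bf 31A}, 49 (1994).
\bibitem{Wi} D. R. Wilhelmsen, A Markov inequality in several dimensions, J. Approx. Theory {\bf 11}, 216 (1974).
\bibitem{Wa} J. L. Walsh, {\it Interpolation and Approximation by Rational Functions in the Complex Domain}, Amer. Math. Soc. Colloq. Publ. {\bf 20}, Chapter IV.
\bibitem{JL} K. Johansson, G. Lambert, Multivariate normal approximation for traces of random unitary matrices, arXiv:2002.01879.
\end{thebibliography}

\end{document}
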